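\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Lattice vertex algebras, uniqueness of bosonization and free field realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosonization expresses a vertex algebra through a lattice, which in many applications is indefinite. We prove that bosonization is rigid, without assuming that maps respect gradings, conformal vectors or Heisenberg fields. First, one lattice vertex algebra embeds in another if and only if the lattices embed. Hence a lattice of any signature is determined by its abstract vertex algebra. Second, for the tensor product of a strongly rational vertex operator algebra with a lattice vertex algebra, any two bosonizations are conjugate. Third, a holomorphic vertex operator algebra has a free field realization only if it is itself a lattice algebra. In particular the Moonshine module has none. The results extend to scale covariant correspondences between twisted vertex algebras of any order. The main tool is a bound on the order of vanishing of an operator product expansion, whose equality case characterizes the exponentiated bosons.
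\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A boson-fermion correspondence rewrites fermions in terms of Heisenberg fields and their exponentials. In type A it identifies the charged free fermions with the lattice vertex algebra $V_\ZZ$ (\cite{Frenkel}, \cite{Kac}). Anguelova \cite{Ang} interpreted the correspondence of type B (\cite{DJKM}), and a new one of type D-A, as isomorphisms of twisted vertex algebras, and asked which other correspondences exist (see also \cite{ACJ}, \cite{RT}, \cite{KL}). Many other bosonizations are in use. Examples are that of the $\beta\gamma$ system \cite{FMS}, which underlies type C \cite{AngC}, and the free field realizations of affine algebras and $W$-algebras (\cite{Wak}, \cite{BMR}). They all take values in a lattice vertex algebra $V_L$. Once a $\beta\gamma$ system is bosonized, the lattice $L$ is indefinite.

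We consider three questions. Can two different lattices describe the same theory? Can one theory be bosonized in two inequivalent ways? Is there a rational theory which cannot be realized by free fields at all?

The difficulty is that a homomorphism of vertex algebras need not respect conformal weights. For instance, if $\delta\in L$ has even norm $\delta^2\geq4$, then $\exp(e^\delta_{(0)})$ is an automorphism of $V_L$ which mixes fields of different weights. Such maps can produce unexpected realizations: the non-unitary Lee--Yang model is a subalgebra of $V_{A_1}$ (\cite{BFL}). They also arise from correspondences of twisted vertex algebras, as we will see in Section \ref{sec:twproof}.

For positive definite lattices the first two questions are understood. The weight one space is then a finite dimensional reductive Lie algebra, whose Cartan subalgebras are conjugate (\cite{DN}, \cite{DM}). Moriwaki \cite{Mor1} showed that conformal vectors of strong CFT type are conjugate as well. For an indefinite lattice these methods do not apply. The weights are unbounded below, the weight spaces are infinite dimensional, and Zhu's $C_2$-quotient is zero. The theory of genera of vertex algebras (\cite{Hohn}, \cite{Mor2}, \cite{MR}) therefore works with a chosen Heisenberg subalgebra. As far as we know, the first question was open for indefinite lattices even for isomorphisms which preserve the conformal vector.

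We answer the three questions in all signatures. The lattice is determined by the abstract vertex algebra (Theorem \ref{thm:A}). Bosonization is unique up to an automorphism (Theorem \ref{thm:B}); this is a vertex algebra counterpart of the Peterson--Kac conjugacy theorem \cite{PK}. Finally, the only holomorphic vertex operator algebras with a free field realization are the lattice ones (Theorem \ref{thm:C}).

\subsection{Overview of the paper}

Section \ref{sec:not} fixes notation and lists the published results that we use. Section \ref{sec:main} states the theorems and their consequences for twisted vertex algebras. The proofs occupy the rest of the paper.

In Section \ref{sec:ext} we show that the operator product expansion (OPE) of a field of weight $\Delta$ with itself vanishes to order at most $2\Delta$. Among fields of definite charge, equality holds only for the exponentiated bosons. Orders of OPEs are preserved by every embedding, so this controls the extreme terms of the image of an exponentiated boson. (For the role of these orders in free vertex algebras see \cite{Roit}.) In Section \ref{sec:cone} we find a cone on which the extreme charge is linear, and this gives the embedding of lattices. The argument is modelled on Thurston's proof that an integer valued norm is piecewise linear \cite{Th}. In Section \ref{sec:conj} we first make an isomorphism graded, comparing two conformal vectors through a filtration in the spirit of \cite{Mor1}. We then move far out along the cone to construct an isomorphism which preserves the Heisenberg fields. Section \ref{sec:hol} treats holomorphic algebras and the twisted case.

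\section{Notation and background}\label{sec:not}

\subsection{Notation}

Vertex algebra means super vertex algebra over $\CC$. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$ and $Da=a_{(-2)}1$. Homomorphisms preserve parity, the vacuum and $Y$; nothing more is required. In an algebra graded by conformal weight, \emph{homogeneous} refers to the weight $\wt$, and a map is \emph{graded} if it preserves weights.

\begin{defn}\textbf{(Order and leading coefficient)}
For $a,b$ of definite parity, $\ord(a,b)$ is the least $k$ such that $z^k$ occurs in $Y(a,z)b$, and $a*b$ is the coefficient of that power.
\end{defn}
The order is symmetric in $a,b$. For homogeneous vectors $\wt(a*b)=\wt a+\wt b+\ord(a,b)$.

\begin{fact}\label{fact:ope}
(a) (\cite{DL}, Proposition 11.9) Let $\mathcal Y$ be an intertwining operator whose two source modules are simple. If $\mathcal Y(a,z)b=0$ for some nonzero $a,b$, then $\mathcal Y=0$. In particular, orders of nonzero vectors in a simple vertex algebra are finite.

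(b) (Locality and associativity, \cite{FHL}, \cite{Kac}) If $\ord(a_i,a_j)\geq n_{ij}$, then the analytic continuation of
\[
\prod_{i<j}(z_i-z_j)^{-n_{ij}}\;Y(a_1,z_1)Y(a_2,z_2)Y(a_3,z_3)1
\]
is a power series in $z_1,z_2,z_3$. Its expansion in $z_1-z_2$ is obtained by replacing $Y(a_1,z_1)Y(a_2,z_2)$ with $Y(Y(a_1,z_1-z_2)a_2,z_2)$.
\end{fact}
Setting $z_1=z_2$ in (b) gives
\begin{equation}\label{eq:dong}
\ord(a*b,c)\geq\ord(a,c)+\ord(b,c).
\end{equation}

\begin{notation}\textbf{(Initial terms)}
Let a vertex algebra be graded by a free abelian group $\Gamma$ of finite rank, whose elements we call charges. Fix an injective homomorphism $\nu:\Gamma\to\mathbb R$. For $a\neq0$, let $\ch a$ be the charge occurring in $a$ with the largest value of $\nu$. Let $\ini a$ be the component of $a$ of that charge.
\end{notation}
Every nonzero coefficient $c$ of $Y(a,z)b$ satisfies $\nu(\ch c)\leq\nu(\ch a)+\nu(\ch b)$. The part of $Y(a,z)b$ of charge $\ch a+\ch b$ is $Y(\ini a,z)\ini b$. Hence
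\begin{equation}\label{eq:in}
\ord(\ini a,\ini b)\geq\ord(a,b),\quad\text{with equality if and only if }\ \ch(a*b)=\ch a+\ch b.
\end{equation}
When equality holds, $\ini(a*b)=\ini a*\ini b$.

\subsection{Lattice vertex algebras}

A \emph{lattice} is a free abelian group $M$ of finite rank with a nondegenerate, integer valued, symmetric bilinear form. It may be even or odd and of any signature. The simple vertex algebra $V_M$ is spanned by vectors $p\,e^\alpha$, where $\alpha\in M$ and $p$ is a polynomial in the oscillators $h_{(-k)}$, $h\in\CC\ten M$, $k>0$ (\cite{Kac}). It is generated by the $e^\alpha$, and $\wt e^\alpha=\alpha^2/2$. Its modules are completely reducible (\cite{DLM}), and on each of them
\begin{equation}\label{eq:vo}
Y(e^\gamma,z)=E^-(\gamma,z)E^+(\gamma,z)\,\e^\gamma z^{\gamma_{(0)}},\qquad
E^\pm(\gamma,z)=\exp\Big(\mp\sum_{k>0}\frac{\gamma_{(\pm k)}}{k}z^{\mp k}\Big).
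\end{equation}
The operators $\e^\gamma$ commute with $h_{(k)}$ for $k\neq0$, and they represent the twisted group algebra of $M$.

\subsection{Strongly rational vertex operator algebras}

A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-dual, rational and $C_2$-cofinite, with $V=\CC1\oplus V_1\oplus V_2\oplus\cdots$. It is \emph{holomorphic} if in addition $V$ is its only simple module. We allow $V=\CC$.

\begin{fact}\label{fact:rat}
Let $V$ be strongly rational, with conformal vector $\omega$.

(a) (\cite{DM}, \cite{Mason}) The Lie algebra $V_1$ is reductive. A Cartan subalgebra $\h_V$ acts semisimply on $V$, and the form $h_{(1)}h'=(h\cdot h')1$ is nondegenerate on it. Let $\omega_\h$ be the corresponding Heisenberg conformal vector. Then the kernel of $(\omega-\omega_\h)_{(0)}$ is a lattice algebra $V_{L_V}$, where $L_V$ is an even positive definite lattice spanning $\h_V$.

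(b) (\cite{FHL}) $V$ is spanned by the derivatives of its quasi-primary vectors and has a nondegenerate invariant form. If $p$ is quasi-primary of weight $k$, the vacuum component of $Y(p,z)u$ is $(-1)^kz^{-2k}(e^{D/z}p,u)$.

(c) (\cite{ABD}) Every weak $V$-module is a direct sum of simple modules.
\end{fact}
By (b), this vacuum component is zero if $\wt u<k$. Also by (b), for every homogeneous $u\neq0$ it is nonzero for some quasi-primary $p$ with $k\leq\wt u$.

\section{Bosonizations: definition, main results, examples}\label{sec:main}

\subsection{Definition and main results}

\begin{defn}\textbf{(Bosonized vertex algebra)}
A bosonized vertex algebra is a tensor product $\V=V\ten V_M$, where $V$ is strongly rational with a chosen Cartan subalgebra and $M$ is a lattice. Its Heisenberg space is $\h=\h_V\oplus(\CC\ten M)$, its lattice is $L=L_V\oplus M$, and its core $C$ is the commutant of $\h$. A bosonization of a vertex algebra is an isomorphism onto a bosonized one.
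\end{defn}

Such a $\V$ is simple and contains $V_L$. It is graded by $\h$-charge, $\V=\bigoplus_{\alpha\in\Lambda}\V^\alpha$, where $L\subset\Lambda\subset L^*$. Each $\V^\alpha$ has finite dimensional weight spaces $\V^\alpha_k$, which vanish for $k\ll0$. In charge zero there are no negative weights, $\V^0_0=\CC1$ and $\V^0_1=\h$.

Let $\Omega^\alpha\subset\V^\alpha$ be the subspace killed by all $h_{(k)}$ with $k>0$, so that $\Omega^0=C$. The space $\V^\alpha$ is freely generated from $\Omega^\alpha$ by the oscillators. Each nonzero homogeneous vector of $\Omega^\alpha$ generates a simple $V_L$-module. By \eqref{eq:vo}, for $\gamma\in L$ and $0\neq u\in\V^\alpha$,
\begin{equation}\label{eq:eord}
\ord(e^\gamma,u)\leq\gamma\cdot\alpha,\quad\text{with equality if and only if }\gamma_{(k)}u=0\text{ for all }k>0.
\end{equation}
The data of a second bosonized algebra $\V'$ are denoted by primes.

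\begin{thm}\label{thm:A}\textbf{(Embeddings of lattice vertex algebras)}
Let $K$ be a lattice and $\V$ a bosonized vertex algebra with lattice $L$. Then $V_K$ embeds in $\V$ if and only if $K$ embeds isometrically in $L$. In particular, two lattice vertex algebras are isomorphic if and only if their lattices are isometric.
\end{thm}

\begin{thm}\label{thm:B}\textbf{(Uniqueness of bosonization)}
If two bosonized vertex algebras $\V'$ and $\V$ are isomorphic, then there is an isomorphism $\Psi:\V'\to\V$ with $\Psi(\h')=\h$ and $\Psi(\omega')=\omega$. It identifies their lattices and their cores. Equivalently, any two bosonizations of a vertex algebra define Heisenberg spaces and conformal vectors which are simultaneously conjugate under an automorphism.
\end{thm}

\begin{defn}\textbf{(Free field realization)}
A free field realization of a vertex algebra is an embedding into $V_L$ for some lattice $L$.
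\end{defn}
This includes all embeddings into finite tensor products of Heisenberg algebras, free fermions, symplectic fermions, $\beta\gamma$ systems, half-lattice algebras and lattice algebras. Indeed, each of these embeds in a lattice algebra, either directly, or by the correspondence of type A, or by \cite{FMS}. Since no conformal vector is fixed, background charges are allowed.

\begin{thm}\label{thm:C}\textbf{(Holomorphic subalgebras)}
If a holomorphic vertex operator algebra $U$ embeds in a bosonized vertex algebra $\V$, then the core of $U$ embeds in the core of $\V$. In particular, $U$ has a free field realization if and only if $U\cong V_K$ for an even unimodular positive definite lattice $K$.
\end{thm}

\subsection{Examples}

\begin{cor}
The Moonshine module $V^\natural$ has no free field realization. The same holds for the $46$ holomorphic algebras of central charge $24$ with $V_1\neq0$ which are not lattice algebras (\cite{Sch}).
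\end{cor}

\begin{cor}
Let $V,V'$ be strongly rational with $V_1=V'_1=0$. Then $V\ten V_M\cong V'\ten V_{M'}$ if and only if $V\cong V'$ and $M\cong M'$.
\end{cor}
The hypothesis on weight one is needed, since $E_8^2$ and $D_{16}^+$ become isometric after adding $II_{1,1}$. For arbitrary strongly rational $V,V'$, Theorem \ref{thm:B} shows that $V\ten V_{II_{1,1}}$ and $V'\ten V_{II_{1,1}}$ are isomorphic exactly when they are isomorphic together with their Heisenberg subalgebras. Thus the genus of \cite{Mor2}, called the hyperbolic genus in \cite{MR}, is the isomorphism class of the abstract vertex algebra $V\ten V_{II_{1,1}}$.

\subsection{Correspondences of twisted vertex algebras}

Let $\V$ be bosonized, let $g$ be an automorphism of finite order fixing $\omega$, and let $W\neq0$ be a $g$-twisted module. Choose $N$ so that the series
\[
X(a,z)=z^{N\wt a}\,Y_W(a,z^N),\qquad a\in\V\text{ homogeneous},
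\]
contain only integer powers of $z$, and extend $X$ linearly. These fields are local at $z=\epsilon^iw$, where $\epsilon$ is a primitive $N$th root of unity. Let $\mathcal F(\V,W)$ be their span over $\CC[z,z^{-1}]$; the coefficients account for the shifts allowed in \cite{Ang}. The correspondences of types B and D-A arise in this way from $\V=V_\ZZ$, with $g$ a lift of $-1$ and an inner automorphism respectively.

\begin{defn}\textbf{(Scale covariant correspondence)}
Let $(\V',W')$ and $(\V,W)$ be as above, with the same $N$. A scale covariant realization is an even linear bijection $\Phi:W'\to W$ such that $a(z)\mapsto\Phi a(z)\Phi^{-1}$ maps $\mathcal F(\V',W')$ into $\mathcal F(\V,W)$ and commutes with $\operatorname{ad}L_0$. It is a correspondence if this map is onto.
\end{defn}

\begin{cor}\label{cor:tw}
A scale covariant realization induces an embedding $\V'\to\V$, and a scale covariant correspondence induces an isomorphism. Hence the two sides of a correspondence have the same lattice and the same core, for every order $N$ and all twists. No twisted module of a holomorphic non-lattice algebra has a scale covariant realization by lattice fields.
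\end{cor}

\begin{remark}
The definition of isomorphism in \cite{Ang} does not require compatibility with $L_0$. We do not know whether Corollary \ref{cor:tw} holds without it. Theorems \ref{thm:A}--\ref{thm:C} involve no such assumption.
\end{remark}

\section{Extremal vectors}\label{sec:ext}

\begin{defn}\textbf{(Weight bound)}
A graded vertex algebra satisfies the weight bound if $\ord(v,v)\leq2\wt v$ for all homogeneous $v\neq0$. Such a vector is called extremal if equality holds.
\end{defn}

\begin{lem}\label{lem:lat}
$V_M$ satisfies the weight bound. Its extremal vectors of charge $\alpha$ are the nonzero multiples of $e^\alpha$.
\end{lem}
{\it Proof:} Let $v=p\,e^\alpha\neq0$. Let $\bar p$ be the part of $p$ of highest degree as a polynomial in the oscillators, and let $d$ be the derivation $h_{(-k)}\mapsto kh_{(-k-1)}$. By Wick's theorem
\[
Y(v,z)v=\pm z^{\alpha^2}E^-(\alpha,z)\big((e^{zd}\bar p)\,\bar p+\text{terms of lower degree}\big)e^{2\alpha}.
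\]
The series $E^-$ is invertible and $\bar p^2\neq0$. So $\ord(v,v)\leq\alpha^2\leq2\wt v$, and equality throughout means that $p$ is constant. A general homogeneous vector satisfies the bound by \eqref{eq:in}. $\square$

\begin{lem}\label{lem:ten}\textbf{(Tensor products)}
Let $V$ be strongly rational and let $B$ satisfy the weight bound. Then $V\ten B$ satisfies the weight bound.

Let $v\in V\ten B$ be extremal with $\h_V$-charge $\alpha$, and let $\Delta$ be the largest $V$-weight occurring in $v$. Then $\Delta=\alpha^2/2$. Moreover, there are $p\in V$ and $0\neq b\in B$ with
\begin{equation}\label{eq:p}
Y(p,z)v=z^{-2\Delta}\big(1\ten b-z\,\alpha\ten b+O(z^2)\big).
\end{equation}
\end{lem}
{\it Proof:} Let $v\neq0$ be homogeneous with largest $V$-weight $\Delta$. If $\Delta=0$, then $v\in B$ and all claims are clear. So let $\Delta>0$.

For $p\in V_k$ the mode $p_{(k+\Delta-1)}$ lowers the $V$-weight by $\Delta$, so $b=p_{(k+\Delta-1)}v$ lies in $B$. Choose $p$ with $b\neq0$ and $k$ least. By Fact \ref{fact:rat}(b) such a $p$ exists, $k\leq\Delta$, and we may take $p$ quasi-primary. We have
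\[
b=p*v,\qquad\ord(p,v)=-k-\Delta,\qquad\ord(p,b)=0,\qquad\wt b=\wt v-\Delta .
\]
Applying \eqref{eq:dong} twice gives
\[
2\wt b\geq\ord(b,b)\geq\ord(b,v)\geq\ord(v,v)-k-\Delta .
\]
Hence $\ord(v,v)\leq2\wt v+k-\Delta\leq2\wt v$.

Now let $v$ be extremal of charge $\alpha$, and take $p$ of charge $-\alpha$. Then $k=\Delta$ and $\ord(b,b)=\ord(b,v)=2\wt b$. The vector $p_{(2\Delta-2)}v$ has $V$-weights at most $1$ and charge $0$. Its part in $1\ten B$ comes from $V$-weight $\Delta-1$, so it vanishes by Fact \ref{fact:rat}(b). Thus $p_{(2\Delta-2)}v\in\h_V\ten B$. For $h\in\h_V$,
\[
h_{(1)}p_{(2\Delta-2)}v=p_{(2\Delta-2)}h_{(1)}v+(h_{(0)}p)_{(2\Delta-1)}v+(h_{(1)}p)_{(2\Delta-2)}v .
\]
The first term vanishes by Fact \ref{fact:rat}(b), and the third by the minimality of $k$. The second equals $-(h\cdot\alpha)b$. This proves \eqref{eq:p}.

By Fact \ref{fact:ope}(b), the product
\[
(z_1-z)^{2\Delta}z_1^{2\Delta}z^{-2\wt v}\,Y(p,z_1)Y(v,z)v
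\]
is a power series in $z_1$ and $z$. By \eqref{eq:p}, its coefficient of $z_1-z$ is
\[
\big(2\Delta z^{-1}-Y(\alpha,z)\big)\sum_{j\geq0}v_jz^j,\qquad\text{where }\ \sum_{j\geq0}v_jz^j=z^{-2\wt b}\,Y(b,z)v .
\]
This has no $z^{-1}$ term, so $(2\Delta-\alpha^2)v_0=\sum_{j>0}\alpha_{(j)}v_j$. Apply $p_{(2\Delta-1)}$. It kills the right side, whose $V$-weights are less than $\Delta$. It sends $v_0$ to $b*b\neq0$. Therefore $2\Delta=\alpha^2$. $\square$

\begin{lem}\label{lem:pos}\textbf{(Positivity)}
Let $V$ be strongly rational and let $u\neq0$ be homogeneous of charge $\alpha$. Then $\wt u\geq\alpha^2/2$. Equality holds only if $\alpha\in L_V$ and $u\in\CC e^\alpha$.
\end{lem}
{\it Proof:} Let $m(\alpha)$ be the least weight in $V^\alpha$, and put $d(\alpha)=m(\alpha)-\alpha^2/2$. The operators $\e^\gamma$ show that $d(\alpha)$ depends only on $\alpha$ modulo $L_V$, so $d$ takes finitely many values. Let $u\in V^\alpha$ have weight $m(\alpha)$. By Lemma \ref{lem:ten} with $B=\CC$,
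\begin{equation}\label{eq:m}
m(2\alpha)\leq\wt(u*u)=2m(\alpha)+\ord(u,u)\leq4m(\alpha).
\end{equation}
So $d(2\alpha)\leq4d(\alpha)$. At a minimum of $d$ this gives $d\geq0$.

Suppose $d(\alpha)=0$, and put $\Delta=m(\alpha)\in\ZZ$. Then \eqref{eq:m} is an equality, so $u$ is extremal. Take $p$ as in \eqref{eq:p}, normalized so that $b=1$. The power series
\[
F=(z_1-z_2)^{2\Delta}(z_1-z_3)^{2\Delta}(z_2-z_3)^{-2\Delta}\,Y(p,z_1)Y(u,z_2)Y(u,z_3)1
\]
is symmetric in $z_2,z_3$. By \eqref{eq:p},
\[
F(z,z,z_3)=e^{z_3D}u,\qquad(\partial_1F)(z,z,0)=\big(2\Delta z^{-1}-Y(\alpha,z)\big)u .
\]
At the origin this gives $Du=\partial_3F=\partial_2F=-\partial_1F=\alpha_{(-1)}u$. Since $u$ has least weight in $V^\alpha$, it is killed by all $h_{(k)}$ with $k>0$. Hence $\alpha_{(-1)}u=(\omega_\h)_{(0)}u$. By Fact \ref{fact:rat}(a), $u\in V_{L_V}$. $\square$

\begin{prop}\label{prop:ext}\textbf{(Extremal vectors are exponentiated bosons)}
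Let $\V$ be bosonized.

(a) $\V$ satisfies the weight bound, and all weights in $\V^\alpha$ are at least $\alpha^2/2$.

(b) If $v\in\V^\alpha$ is extremal, then $\alpha\in L$ and $v\in\CC e^\alpha$.

(c) Let $U$ be strongly rational. If $v\in\V\ten U$ is extremal with $\h_U$-charge $\alpha$, then $\alpha\in L_U$ and $v\in\V\ten e^\alpha$.
\end{prop}
{\it Proof:} Part (a) follows from the three lemmas. By Lemmas \ref{lem:ten} and \ref{lem:pos}, an extremal vector of $V\ten B$ with $\h_V$-charge $\alpha$ has the form $e^\alpha\ten b$. Orders and weights add in a tensor product, so $b$ is extremal. Taking $B=V_M$ and using Lemma \ref{lem:lat} gives (b). Taking $U$ and $\V$ in place of $V$ and $B$ gives (c). $\square$

\section{Recovering the lattice}\label{sec:cone}

Throughout this section $\V$ is bosonized.

\subsection{The graded part of a homomorphism}

We say that a homomorphism $\phi$ \emph{does not lower weights} if, for homogeneous $a$, all weights in $\phi(a)$ are at least $\wt a$. In that case let $\phi_0(a)$ be the component of $\phi(a)$ of weight $\wt a$. The map $\phi_0$ is a graded homomorphism.

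\begin{lem}\label{lem:low}
A homomorphism $\phi:V_K\to\V$ does not lower weights.
\end{lem}
{\it Proof:} The map $\phi$ is injective, so it preserves orders. Let $w(\beta)$ be the least weight in $\phi(e^\beta)$, and let $a$ be the component of that weight. For each $k$, the component of weight $2w(\beta)+k$ in the coefficient of $z^k$ in $Y(\phi(e^\beta),z)\phi(e^\beta)$ is the coefficient of $z^k$ in $Y(a,z)a$. Hence $\ord(a,a)\geq\beta^2$, and the weight bound gives $w(\beta)\geq\beta^2/2$. The $e^\beta$ generate $V_K$, so the lemma follows. $\square$

\subsection{Exponential families}

In the next two lemmas, initial terms refer to a grading by $\Gamma$ and an injective $\nu:\Gamma\to\mathbb R$. The grading is either the full charge or, when $\V$ has a tensor factor $U$, the $\h_U$-charge.

\begin{lem}\label{lem:stab}\textbf{(Stabilization)}
Let $E,y_0,y_1,\dots$ be nonzero vectors such that each $y_{n+1}$ is a multiple of a coefficient of $Y(E,z)y_n$. Put $\delta_n=\ch y_n-n\ch E$. If $\nu(\delta_n)$ is bounded below, then $\delta_n$ is eventually constant.
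\end{lem}
{\it Proof:} The sequence $\nu(\delta_n)$ does not increase. Each $\delta_n$ is the sum of a charge occurring in $y_0$ and of $n$ differences $\alpha-\ch E$, with $\alpha$ occurring in $E$. There are finitely many such differences, and $\nu$ is negative on the nonzero ones. The lower bound therefore limits the number of nonzero summands. So $\delta_n$ takes finitely many values, and the claim follows because $\nu$ is injective. $\square$

\begin{defn}\textbf{(Exponential family)}
The cone of a basis $\gamma_1,\dots,\gamma_r$ of $K$ is $\mathcal C=\sum\ZZ_{\geq0}\gamma_i$. An exponential family on $\mathcal C$ consists of nonzero vectors $E_\gamma\in\V$, $\gamma\in\mathcal C$, with
\[
\wt E_\gamma=\gamma^2/2,\qquad E_\gamma*E_{\gamma'}\in\CC^\times E_{\gamma+\gamma'} .
\]
\end{defn}
Comparing weights gives $\ord(E_\gamma,E_{\gamma'})=\gamma\cdot\gamma'$. In particular every $E_\gamma$ is extremal. By \eqref{eq:in} and the weight bound, so is $\ini E_\gamma$.

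\begin{lem}\label{lem:cone}\textbf{(Linearity on a cone)}
For an exponential family on $\mathcal C$ there is a basis $\beta_1,\dots,\beta_r$ of $K$, contained in $\mathcal C$, with the following property. On its cone $\ch E_\gamma$ is additive and the vectors $\ini E_\gamma$ form an exponential family.

If $\Gamma$ is the full charge group, there is an isometric embedding $\iota:K\to L$ with $\ini E_\gamma\in\CC^\times e^{\iota\gamma}$ on this cone.
\end{lem}
{\it Proof:} The function $f(\gamma)=\nu(\ch E_\gamma)$ is subadditive. Since $\ini E_\gamma$ is extremal, \eqref{eq:in} gives $f(2\gamma)=2f(\gamma)$. For $n\leq2^k$ we then have
\[
2^kf(\gamma)=f(2^k\gamma)\leq f(n\gamma)+(2^k-n)f(\gamma),
\]
and hence $f(n\gamma)=nf(\gamma)$.

Let $\beta\in\mathcal C$ have all coordinates positive, and let $\gamma\in\mathcal C$. Choose $m$ with $m\beta-\gamma\in\mathcal C$. Then
\[
(n+m)f(\beta)\leq f(n\beta+\gamma)+f(m\beta-\gamma).
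\]
So Lemma \ref{lem:stab} applies to $E=E_\beta$ and $y_n=E_{n\beta+\gamma}$. For large $n$ it gives
\begin{equation}\label{eq:add}
f\big(\beta+(n\beta+\gamma)\big)=f(\beta)+f(n\beta+\gamma).
\end{equation}
Put $\beta_1=\gamma_1+\dots+\gamma_r$. Given $\beta_1,\dots,\beta_k$, put
\[
\beta_{k+1}=n(\beta_1+\dots+\beta_k)+\gamma_{k+1},
\]
with $n$ so large that \eqref{eq:add} holds for $\beta=\beta_1+\dots+\beta_k$ and $\gamma=\gamma_{k+1}$. The result is a basis of $K$, and its sum $\beta$ satisfies $f(\beta)=\sum f(\beta_i)$.

If $\gamma=\sum n_i\beta_i$ with $0\leq n_i\leq n$, then
\[
nf(\beta)\leq f(\gamma)+f(n\beta-\gamma)\leq\sum n_if(\beta_i)+\sum(n-n_i)f(\beta_i)=nf(\beta).
\]
Thus $f$, and with it $\ch E_\gamma$, is additive on the new cone. By \eqref{eq:in} the initial terms form an exponential family there.

For the full charge, Proposition \ref{prop:ext}(b) shows that $\ini E_\gamma$ is a multiple of $e^{\iota\gamma}$, where $\iota\gamma=\ch E_\gamma\in L$. Comparing weights gives $(\iota\gamma)^2=\gamma^2$. The linear extension of $\iota$ therefore preserves the form. It is injective because $K$ is nondegenerate. $\square$

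{\it Proof of Theorem \ref{thm:A}:} An embedding $K\to L$ gives $V_K\subset V_L\subset\V$. Conversely, let $\phi:V_K\to\V$ be an embedding. By Lemma \ref{lem:low} we have the graded homomorphism $\phi_0$, which is injective since $V_K$ is simple. The vectors $\phi_0(e^\gamma)$ form an exponential family on the cone of any basis, and Lemma \ref{lem:cone} gives $\iota:K\to L$. Finally, two lattices which embed in each other have the same rank and determinant, so they are isometric. $\square$

\section{Conjugacy of bosonizations}\label{sec:conj}

\subsection{From isomorphisms to graded isomorphisms}

\begin{lem}\label{lem:zero}
Let $x\in\V^\alpha$ be homogeneous with $x_{(0)}=0$. If $\alpha\neq0$, or if $\wt x=2$, then $x\in D\V$. If $\alpha=0$ and $\wt x\leq1$, then $x\in\CC1$.
\end{lem}
{\it Proof:} By skew symmetry, $0=x_{(0)}h\equiv-(h\cdot\alpha)x$ modulo $D\V$ for all $h\in\h$. This settles $\alpha\neq0$. If $\alpha=0$ and $\wt x=2$, skew symmetry gives $0=x_{(0)}\omega=D(x-\frac12DL_1x)$. The kernel of $D$ has weight zero, so $x=\frac12DL_1x$. The last claim holds because $\V^0_1=\h$ and the charges span $\h$. $\square$

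\begin{prop}\label{prop:gr}
An isomorphism $\phi:\V'\to\V$ of bosonized vertex algebras does not lower weights, and $\phi_0$ is a graded isomorphism.
\end{prop}
{\it Proof:} Write $\phi(\omega')=\sum\omega_k$ with $\wt\omega_k=k$. The operator $\mathsf L=\phi(\omega')_{(1)}$ is diagonalizable. Since $\phi(\omega')_{(0)}=D$, we have $(\omega_2)_{(0)}=D$ and $(\omega_k)_{(0)}=0$ for $k\neq2$.

\emph{Step 1: apart from a scalar, $\phi(\omega')$ has no components of weight $k\leq1$.} Suppose otherwise. Discard the scalar component. Let $w\leq1$ be the least remaining weight, and let $x\in\V^\alpha_w$ be the initial term of that component. By Lemma \ref{lem:zero}, $\alpha\neq0$ and $x=DJ$ with $J\in\V^\alpha_{w-1}$.

Consider the Virasoro relations for $\phi(\omega')_{(n)}\phi(\omega')$, $n\geq0$. The component of weight $2w-n-1$ and charge $2\alpha$ on the left side is $x_{(n)}x$. On the right side it is zero, because $w<2$ and $\alpha\neq0$. So the $\lambda$-bracket $[x_\lambda x]=-\lambda(\lambda+D)[J_\lambda J]$ vanishes, and hence $[J_\lambda J]=0$. This gives
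\[
0\leq\ord(J,J)\leq2(w-1)\leq0 .
\]
By Proposition \ref{prop:ext}(b), $J$ is a multiple of $e^\alpha$, with $\alpha\in L$ and $\alpha^2=0$.

Choose $\gamma\in L$ with $\alpha\cdot\gamma=-m<0$. Let $S\neq0$ be the coefficient of $z^{m-1}$ in $E^-(\alpha,z)$. The modes of $\alpha$ commute with each other, so \eqref{eq:vo} gives
\[
(e^\alpha_{(0)})^ne^\gamma=\pm S^ne^{\gamma+n\alpha}\neq0 .
\]
Now $x_{(1)}=-J_{(0)}$ is the extreme term of $\mathsf L$. Hence $\mathsf L^ne^\gamma$ has a nonzero component of weight $\gamma^2/2-n$ for every $n$. This is impossible for a diagonalizable operator.

\emph{Step 2: $\mathsf L-L_0$ raises weights.} By Lemma \ref{lem:zero}, $\omega_2=\omega+D\rho$ with $\rho\in\V_1$. By Step 1,
\[
\mathsf L=L_0-\rho_{(0)}+\text{terms which raise weights}.
\]
By Lemma \ref{lem:low}, $\phi$ does not lower weights on $V_{L'}$. So $\phi_0$ is defined and injective on $V_{L'}$.

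The commuting diagonalizable operators $\mathsf L$ and $\phi(h)_{(0)}$, $h\in\h'$, preserve the filtration of $\V$ by the subspaces $\bigoplus_{k\geq w}\V_k$. On the associated graded space, which is $\V$, they induce the operators $L_0-\rho_{(0)}$ and $\phi_0(h)_{(0)}$. These therefore commute and are diagonalizable. Their joint eigenspace for $(k,\lambda)$ consists of the sums of lowest components of vectors in $\phi(\V'^\lambda_k)$, and it has dimension $\dim\V'^\lambda_k$. Two consequences follow:
\begin{itemize}
\item $\rho_{(0)}$ kills $\phi_0(V_{L'})$, since $\phi_0$ preserves weights;
\item the joint eigenspace for $(1,0)$ is $\phi_0(\h')$, since $\V'^0_1=\h'$.
\end{itemize}
By skew symmetry, $\rho_{(0)}\rho$ and all $\phi_0(h)_{(0)}\rho$ lie in $D\V$. The operators $\rho_{(0)}$ and $\phi_0(h)_{(0)}$ are simultaneously diagonalizable and commute with $D$. So the components of $\rho$ with a nonzero joint eigenvalue lie in $D\V$, and removing them does not change $\rho_{(0)}$. What remains lies in the joint eigenspace for $(1,0)$, so it equals $\phi_0(h)$ for some $h\in\h'$. As $\rho_{(0)}$ kills every $\phi_0(e^\beta)$, we get $h=0$. Thus $\rho_{(0)}=0$.

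It follows that an eigenvector of $\mathsf L$ with eigenvalue $k$ has lowest weight $k$. The lowest components of these eigenvectors span $\V$, which proves the proposition. $\square$

\subsection{From graded isomorphisms to isomorphisms of Heisenberg spaces}

\begin{prop}\label{prop:str}
Let $\phi:\V'\to\V$ be a graded isomorphism, and let $\nu:\Lambda\to\mathbb R$ be an injective homomorphism. Let $\beta_1,\dots,\beta_r$ be a basis of $L'$ with sum $\beta$. Suppose that $\iota:L'\to L$ is an isometric embedding such that
\[
\ini\phi(e^{\beta_i})\in\CC^\times e^{\iota\beta_i}\qquad\text{for all }i.
\]
Then there is an injective graded homomorphism $\Psi:\V'\to\V$ which restricts to the linear extension of $\iota$ on $\h'$. For $x\in C'$ and large $n$, the component of charge $n\iota\beta$ in $\phi(x_{(-1)}e^{n\beta})$ is a nonzero multiple of $\Psi(x)_{(-1)}e^{n\iota\beta}$.
\end{prop}
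{\it Proof:} By Theorem \ref{thm:A}, $L'$ and $L$ have the same rank. So $\iota$ extends to an isometry $\h'\to\h$ which identifies $\mathbb Q\Lambda'$ with $\mathbb Q\Lambda$. We extend $\nu$ to $\mathbb Q\Lambda$.

Let $\mathcal P^\lambda$ consist of the vectors $a\in\V'^\lambda$ such that $\nu(\alpha)\leq\nu(\iota\lambda)$ for every charge $\alpha$ in $\phi(a)$. For such $a$, let $\psi(a)$ be the component of $\phi(a)$ of charge $\iota\lambda$. Then $\mathcal P=\bigoplus\mathcal P^\lambda$ is a vertex subalgebra of $\V'$, and $\psi:\mathcal P\to\V$ is a graded homomorphism.

The $e^{\beta_i}$ lie in $\mathcal P$. Since the $\beta_i$ form a basis, there is a homomorphism $j:V_{L'}\to V_L$ which extends $\iota$ on $\h'$ and satisfies $j(e^{\beta_i})=\psi(e^{\beta_i})$. We regard $\V$ as a $V_{L'}$-module through $j$. The map $\psi$ commutes with the fields of all $e^\gamma$ with $\gamma$ in the cone of the $\beta_i$.

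\emph{Step 1. Let $0\neq v\in\Omega'^\lambda$ be homogeneous and put $v_n=\e^{n\beta}v$. For large $n$ we have $v_n\in\mathcal P$ and $0\neq\psi(v_n)\in\Omega^{\iota(\lambda+n\beta)}$.}

Since $\V'$ is simple, some $Y(a,z)v$ with $a\in\V'^{-\lambda}$ has a nonzero vacuum component. The vacuum component of $Y(h_{(-k)}a,z)v$ is a multiple of $z^{-k}$ times that of $Y(a,z)v$. So we may take $a$ homogeneous in $\Omega'^{-\lambda}$. There are no negative weights in charge zero, so after rescaling $a*v=1$. The field $Y(a,z)$ commutes with $\e^{n\beta}$ up to a sign and a power of $z$. Hence $a*v_n=\pm e^{n\beta}$, and
\[
n\,\nu(\iota\beta)\leq\nu(\ch\phi(a))+\nu(\ch\phi(v_n)).
\]
Also $v_{n+1}=\pm e^\beta*v_n$. By Lemma \ref{lem:stab}, for large $n$ the vector $u_n=\ini\phi(v_n)$ has charge $\iota(\lambda+n\beta)+\delta$, with $\delta$ independent of $n$.

By \eqref{eq:eord} and \eqref{eq:in},
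\begin{equation}\label{eq:two}
\beta_i\cdot(\lambda+n\beta)+\iota\beta_i\cdot\delta\;\geq\;\ord(e^{\iota\beta_i},u_n)\;\geq\;\ord(e^{\beta_i},v_n)=\beta_i\cdot(\lambda+n\beta).
\end{equation}
So $\iota\beta_i\cdot\delta\geq0$ for all $i$. On the other hand, $\wt u_n=\wt v_n$ differs from $(\lambda+n\beta)^2/2$ by a constant. By Proposition \ref{prop:ext}(a) it is at least $(\iota(\lambda+n\beta)+\delta)^2/2$. Letting $n\to\infty$ gives $\iota\beta\cdot\delta\leq0$.

Hence $\iota\beta_i\cdot\delta=0$ for all $i$, and so $\delta=0$. Now \eqref{eq:two} is an equality, and \eqref{eq:eord} shows that $u_n\in\Omega^{\iota(\lambda+n\beta)}$.

\emph{Step 2: definition of $\Psi$.} For $v\in\Omega'^\lambda$ put
\[
\Psi(v)=(\e^{n\beta})^{-1}\psi(\e^{n\beta}v),\qquad n\gg0 .
\]
On the spaces $\Omega$, the operator $\e^\gamma$ is the leading coefficient of $Y(e^\gamma,z)$. So $\Psi(v)$ does not depend on $n$, and $\Psi$ commutes with the $\e^{\beta_i}$. By Step 1 it is an injective graded map $\Omega'^\lambda\to\Omega^{\iota\lambda}$. Extend it to $\V'$ so that it commutes with the oscillators. By \eqref{eq:vo} the result is an injective graded homomorphism of $V_{L'}$-modules, and $\Psi(1)=1$.

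\emph{Step 3: $\Psi=\psi$ on $\mathcal P$.} Let $\mathcal Q\subset\mathcal P$ be the subspace on which the two maps agree. It is stable under the modes of the $e^{\beta_i}$, and it contains $v_m$ for large $m$. Apply to $v_m$ the product of the fields $Y(e^{\beta_i},z_{is})$, where $1\leq i\leq r$ and $1\leq s\leq l$. The result is a nonzero homogeneous scalar series times
\[
\prod_{i,s}E^-(\beta_i,z_{is})\;v_{m+l}.
\]
So all coefficients of this last product lie in $\mathcal Q$. They span a space containing $q\,v_{m+l}$ for every polynomial $q$ in the oscillators of weight at most $l$. Therefore, for every $a\in\V'$, we have $\e^{n\beta}a\in\mathcal Q$ for all large $n$.

Now let $a\in\mathcal P^\lambda$ have weight $k$, and put $y=\psi(a)-\Psi(a)\in\V^{\iota\lambda}$. By \eqref{eq:vo}, the coefficients of $z^s$ in $Y(e^{n\beta},z)a$ with $s\leq n\beta\cdot\lambda$ lie in
\[
\e^{n\beta}\bigoplus_{k'\leq k}\V'^\lambda_{k'} .
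\]
The direct sum is finite dimensional, so for large $n$ these coefficients lie in $\mathcal Q$. Hence $\ord(e^{n\iota\beta},y)>n\beta\cdot\lambda$. By \eqref{eq:eord}, $y=0$.

\emph{Step 4: $\Psi$ is a homomorphism of vertex algebras.} The difference
\[
\Psi\,Y(a,z)b-Y(\Psi a,z)\Psi b
\]
is an intertwining operator of $V_{L'}$-modules. By Step 3 it vanishes for $a,b\in\mathcal P$. The module $\V'$ is a sum of simple modules $V_{L'}\cdot v$ with $v$ as in Step 1, and each of these contains a nonzero vector $v_n\in\mathcal P$. By Fact \ref{fact:ope}(a) the difference vanishes identically.

The last assertion is the definition of $\Psi$ on $C'=\Omega'^0$. $\square$

{\it Proof of Theorem \ref{thm:B}:} By Proposition \ref{prop:gr} there is a graded isomorphism $\phi:\V'\to\V$. Lemma \ref{lem:cone}, applied to the family $\phi(e^\gamma)$, supplies the hypotheses of Proposition \ref{prop:str}. We obtain $\Psi:\V'\to\V$, and in the same way $\Psi':\V\to\V'$.

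The injective graded map $\Psi\Psi'$ sends $\V^\alpha$ into $\V^{\theta\alpha}$, where $\theta$ is an isometry of $\h$ mapping $L$ into $L$ and $\Lambda$ into $\Lambda$. Since $\det\theta=\pm1$, it is an automorphism of both groups. The dimension of $\V^\alpha_{k+\alpha^2/2}$ depends only on $k$ and on the class of $\alpha$ in the finite group $\Lambda/L$, which $\theta$ permutes. Hence $\Psi\Psi'$ is onto, and $\Psi$ is an isomorphism. It identifies $L'$ with $L$ and $C'$ with $C$.

Finally, $\Psi(\omega')-\omega$ has charge $0$, weight $2$ and vanishing zero mode. By Lemma \ref{lem:zero} it equals $Dh$ with $h\in\h$. Since $\Psi$ is graded, $h_{(0)}=0$, and so $h=0$. $\square$

\section{Holomorphic subalgebras and twisted correspondences}\label{sec:hol}

\subsection{Holomorphic subalgebras}

{\it Proof of Theorem \ref{thm:C}:} Let $U\subset\V$ be holomorphic, with core $C_U$. By Fact \ref{fact:rat}(c), $\V$ is a direct sum of copies of $U$ as a $U$-module. Hence $\V\cong B\ten U$, where $B$ is the commutant of $U$.

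The algebra $\mathcal W=\V\ten U$ is bosonized, with lattice $L\oplus L_U$ and core $C\ten C_U$. Since $\mathcal W\cong B\ten U\ten U$, exchanging the two copies of $U$ is an automorphism of $\mathcal W$. It maps $1\ten U$ into $\V\ten1$. By Proposition \ref{prop:gr}, its graded part $\phi$ is a graded automorphism, and again
\begin{equation}\label{eq:flip}
\phi(1\ten U)\subset\V\ten1 .
\end{equation}

We apply Lemma \ref{lem:cone} twice to the family $E_\gamma=\phi(e^\gamma)$, $\gamma\in L\oplus L_U$. The first time we use the $\h_U$-charge, with an injective functional $\nu_U$. This gives a cone on which the initial terms $E'_\gamma$ form an exponential family. By Proposition \ref{prop:ext}(c),
\begin{equation}\label{eq:Ep}
E'_\gamma\in\V\ten V_{L_U}.
\end{equation}
The second time we apply the lemma to the $E'_\gamma$, using the full charge and an injective functional $\nu_1$. This gives a basis $\beta_i$ and an isometric embedding $\iota$ such that, on the cone of the $\beta_i$, the $\nu_1$-initial term of $E'_\gamma$ is a multiple of $e^{\iota\gamma}$. In particular $E'_\gamma$ is the whole component of $E_\gamma$ with the same $\h_U$-charge as $\iota\gamma$.

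Put $\nu=\nu_1+t\nu_U$. For large $t$ outside a countable set, $\nu$ is injective and the $\nu$-initial term of each $E_{\beta_i}$ is a multiple of $e^{\iota\beta_i}$. Let $\Psi$ be given by Proposition \ref{prop:str}. It maps the core $C\ten C_U$ into itself.

Let $x\in1\ten C_U$. For large $n$, the vector $\Psi(x)_{(-1)}e^{n\iota\beta}$ is proportional to the component of charge $n\iota\beta$ in $\phi(x)_{(-1)}E_{n\beta}$. By \eqref{eq:flip}, $\phi(x)$ acts only on the factor $\V$. So only $E'_{n\beta}$ contributes to this component, and by \eqref{eq:Ep} the component lies in $\V\ten V_{L_U}$. Hence $\Psi(x)\in C\ten1$, and $\Psi$ embeds $C_U$ in $C$.

If $\V$ is a lattice algebra, then $C=\CC$ and so $C_U=\CC$. The conformal vector of $U$ is then $\omega_\h$, and $U=V_{L_U}$ by Fact \ref{fact:rat}(a). The lattice $L_U$ is unimodular because $U$ is holomorphic. The converse is trivial. $\square$

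\subsection{Twisted correspondences}\label{sec:twproof}

{\it Proof of Corollary \ref{cor:tw}:} The operator $z\partial_z-N\operatorname{ad}L_0$ acts on $z^kX(a,z)$ as multiplication by $k$. So its kernel in $\mathcal F(\V,W)$ is $X(\V,z)$. The map $X$ is injective because $\V$ is simple. A scale covariant realization $\Phi$ therefore defines an injective linear map $\phi:\V'\to\V$ by
\[
\Phi X(a,z)\Phi^{-1}=X(\phi(a),z).
\]
For a correspondence, $\phi$ is bijective.

Let $Y[a,x]=Y(e^{xL_0}a,e^x-1)$. By the associativity property of twisted modules, for large $k$ we may substitute $z_1=ze^{x/N}$ in $(z_1^N-z^N)^kX(a,z_1)X(b,z)$. The result is
\[
z^{Nk}(e^x-1)^k\,X(Y[a,x]b,z).
\]
Hence $\phi$ is a homomorphism for the vertex algebra structures $Y[\,\cdot\,,x]$, although it need not respect any grading. These structures are isomorphic to the original ones by Zhu's change of coordinates (\cite{Zhu}, \cite{Huang}). The change of coordinates applies here because the $L_n$ with $n>0$ preserve each charge space, and the weights in a charge space are bounded below. The remaining claims follow from Theorems \ref{thm:B} and \ref{thm:C}. $\square$

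\section{Summary}

We proved that a lattice of any signature can be recovered from its abstract vertex algebra, and that embeddings of lattice vertex algebras exist only when the lattices embed. We extended this to strongly rational algebras tensored with a lattice algebra, for which any two bosonizations are conjugate. We also showed that a holomorphic vertex operator algebra which is not a lattice algebra, such as the Moonshine module, has no free field realization. As a consequence, the lattice and the core are invariants of every scale covariant correspondence between twisted vertex algebras. Two questions remain open: whether scale covariance can be dropped, and which non-holomorphic rational algebras have a free field realization.

\end{document}
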